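\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite}
\usepackage{xcolor,tikz}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{ques}[equation]{Question}
\newtheorem{prob}[equation]{Problem}

\DeclareMathOperator{\dist}{dist}

\title{Linear-Time Bootstrap Percolation from Sets of Minimum Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the \emph{$d$-neighbour bootstrap process} in the grid $[n]^d$, an infection spreads in rounds to every vertex that has at least $d$ infected neighbours. The smallest initial sets which infect the whole grid have $n^{d-1}$ elements. Przykucki and Shelton [Electron.\ J.\ Combin., 2020] asked whether, for $d\geq3$, the fastest of these sets needs $\Theta(n^2)$ rounds, and expected that it does. We show that the answer is negative in every dimension. For $d=3$, the minimum time lies between $3n/2-2$ and $2n+O(\log n)$ for all $n$, and it is exactly $3n/2-2$ when $n\geq2$ is a power of two. We also prove linear bounds for $d=4$ and all even $n$, and for every $d$ and all $n$ with bounded prime factors.
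\end{abstract}

\section{Introduction}

Chalupa, Leath and Reich~\cite{CLR} proposed bootstrap percolation in 1979 as a simple model of disordered magnetic systems. Let $G$ be a graph and let $r\geq1$. The \emph{$r$-neighbour process} in $G$ begins with a set $A_0\subseteq V(G)$ of \emph{infected} vertices and evolves according to the rule
\[A_t:=A_{t-1}\cup\{v\in V(G): v\text{ has at least }r\text{ neighbours in }A_{t-1}\}.\]
The \emph{infection time} $\tau(v)$ of a vertex $v$ is the least $t$ with $v\in A_t$. If every vertex has finite infection time, then $A_0$ \emph{percolates}, and the largest infection time is the \emph{percolation time} of $A_0$.

The most studied host graphs are grids. Write $[n]:=\{1,\dots,n\}$, and regard $\prod_{i=1}^d[a_i]$ as a graph in which two points are adjacent when their $\ell_1$-distance is one. A well-known puzzle asks for a proof that $n$ vertices are necessary and sufficient for the $2$-neighbour process to infect $[n]^2$. More generally, the smallest percolating sets for the $d$-neighbour process in $[n]^d$ have cardinality $n^{d-1}$. The lower bound goes back to Pete~\cite{Pete} (see also~\cite{BaloghPete}). It is attained by the \emph{cyclic set}, which consists of the points whose coordinate sum is divisible by $n$; proofs can be found in~\cite{Winkler,PS}.

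A percolating set of this size has no room to spare: each vertex outside it must be infected by exactly $d$ neighbours. It is natural to ask whether this forces the infection to be slow. Let $T_d(n)$ be the least percolation time of a percolating set of cardinality $n^{d-1}$ for the $d$-neighbour process in $[n]^d$. This parameter was introduced by Przykucki and Shelton~\cite{PS}, who denote it by $m_d(n)$. They showed that $T_2(n)=n-1$ and obtained the following estimates in higher dimensions. Throughout the paper, implicit constants may depend on $d$.

\begin{thm}[Przykucki and Shelton~\cite{PS}]
\label{thm:PS}
For $d\geq3$,
\[\frac{dn}{2}-O(1)\leq T_d(n)\leq (d+2)n^2+n.\]
\end{thm}

The upper bound comes from the cyclic set, which appears from their simulations to need quadratic time. This led them to the following question, to which they expected a positive answer.

\begin{ques}[{\cite[Question~1]{PS}}]
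\label{ques:PS}
Is $T_d(n)=\Theta(n^2)$ for all $d\geq3$?
\end{ques}

To our knowledge, Theorem~\ref{thm:PS} has not been improved since. In this paper, we answer Question~\ref{ques:PS} in the negative for every $d\geq3$. Our first two results concern three dimensions, where we find the order of growth for all $n$ and the exact value for infinitely many $n$.

\begin{thm}
\label{thm:three}
For all $n\geq2$,
\[\frac{3n}{2}-2\leq T_3(n)\leq 2n+O(\log n).\]
\end{thm}

\begin{thm}
\label{thm:exact}
If $n\geq2$ is a power of two, then
\[T_3(n)=\frac{3n}{2}-2.\]
\end{thm}

In general dimension, our bound depends on the largest prime factor of $n$, which we denote by $P(n)$. For powers of two, it is within a factor of $2+o(1)$ of the truth as $n\to\infty$, uniformly in $d$.

\begin{thm}
\label{thm:general}
For all $d\geq3$ and $n\geq2$,
\[T_d(n)\leq d(d+1)(P(n)-1)(n-1).\]
Moreover, if $n$ is a power of two, then $T_d(n)\leq (d-1)n$.
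\end{thm}

It follows that the quadratic bound is wrong for almost every side-length.

\begin{cor}
\label{cor:answer}
For every $d\geq3$, we have $T_d(n)=\Theta(n)$ along the powers of two, and $T_d(n)=o(n^2)$ along a set of integers of natural density one.
\end{cor}

\begin{proof}
The first statement follows from Theorems~\ref{thm:PS} and~\ref{thm:general}. For the second, Theorem~\ref{thm:general} gives $T_d(n)=O(n^2/\sqrt{\log n})$ unless $n=jp$ with $p$ prime and $j<\sqrt{\log n}$. There are $O(N/\log N)$ primes up to $N$, so the number of exceptions up to $N$ is $O(N/\sqrt{\log N})$.
\end{proof}

We do not believe that the factorization of $n$ affects the order of growth; see Conjecture~\ref{conj:linear}. We have not been able to prove this for any $d\geq4$, but in four dimensions we can handle all even side-lengths.

\begin{thm}
\label{thm:four}
If $n$ is even, then $2n-3\leq T_4(n)\leq 12n$.
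\end{thm}

The proofs use a block decomposition of Dukes, Noel and Romer~\cite[Lemma~6.1]{DNR}, which builds a percolating set of minimum size from such sets in smaller grids. We show that, once the chosen blocks are infected, the others fill up in time proportional to their side-lengths. Repeated halving therefore costs only a geometric series. To obtain the constants above, we also compare the infection time of each vertex with its distance from a corner. This lets a block start to fill before its neighbours have finished. Theorem~\ref{thm:three} additionally relies on an existence theorem from~\cite{DNR}, and Theorem~\ref{thm:exact} is proved by timing a set constructed by Bar\'at and Wanless~\cite{BW}.

Let us place these results in a wider setting. Most work on bootstrap percolation concerns random initial sets, and in particular the density at which percolation becomes likely. For grids of fixed dimension, this line of research runs from Aizenman and Lebowitz~\cite{AL} through Holroyd~\cite{Holroyd03} to Balogh, Bollob\'as, Duminil-Copin and Morris~\cite{BBDM}. The percolation time of a random set in $[n]^2$ was studied by Balister, Bollob\'as and Smith~\cite{BBS}. On the extremal side, attention has mostly gone to slow sets. For the $2$-neighbour process, Przykucki~\cite{Prz} showed that the largest percolation time in $[2]^d$ is $\lfloor d^2/3\rfloor$, and Benevides and Przykucki~\cite{BP15} showed that in $[n]^2$ it is $13n^2/18+O(n)$. They also proved that the slowest percolating set of size $n$ in $[n]^2$ takes $5n^2/8+O(n)$ steps~\cite{BP13}.

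The next section fixes terminology and recalls the lower bound. In Section~\ref{sec:blocks}, we analyze three explicit families of percolating sets. In Section~\ref{sec:recursion}, we combine them recursively to prove Theorems~\ref{thm:three}, \ref{thm:exact}, \ref{thm:general} and~\ref{thm:four}. Some open problems are collected in Section~\ref{sec:concl}.

\section{Preliminaries}
\label{sec:prelims}

Let $G=\prod_{i=1}^d[a_i]$. Unless we say otherwise, the process in $G$ is the $d$-neighbour process. A \emph{line in direction $j$} is obtained by fixing every coordinate except the $j$th. The total number of lines, counted separately in each direction, is
\[L(G):=\sum_{j=1}^d\prod_{i\neq j}a_i.\]
A \emph{corner} is a vertex $v$ with $v_i\in\{1,a_i\}$ for all $i$. We write $e_i$ for the $i$th standard basis vector and $\dist$ for the $\ell_1$-distance. We will often use, without comment, the fact that running the process within a subgraph (with the same threshold) gives upper bounds on the infection times in the whole graph.

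We start with the standard lower bound on the size of a percolating set, together with its case of equality.

\begin{lem}
\label{lem:count}
If $A_0$ percolates in $G=\prod_{i=1}^d[a_i]$, then $d|A_0|\geq L(G)$. If equality holds, then adjacent vertices have different infection times, and every $v\notin A_0$ has exactly $d$ neighbours which are infected before $v$.
\end{lem}

\begin{proof}
Each line has one more vertex than it has edges, and so $|E(G)|=d|V(G)|-L(G)$. Each $v\notin A_0$ is joined to at least $d$ vertices of strictly smaller infection time, and no edge arises in this way from both of its ends. Hence $|E(G)|\geq d(|V(G)|-|A_0|)$, which is the desired inequality. In the case of equality, each $v\notin A_0$ accounts for exactly $d$ edges and every edge is accounted for.
\end{proof}

Following~\cite{DNR}, we use the word \emph{perfect} for a percolating set with $d|A_0|=L(G)$, and for a grid which contains one.\footnote{The same word has a more restrictive meaning in~\cite{BW}.} Let $T(a_1,\dots,a_d)$ be the least percolation time of a perfect set in $\prod_{i=1}^d[a_i]$, or $\infty$ if there is none. This quantity is symmetric in its arguments, and $T_d(n)=T(n,\dots,n)$.

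The lower bounds in all of our theorems come from the next proposition. It is the argument of~\cite{PS}, which we repeat because we need the exact constant term.

\begin{prop}
\label{prop:lower}
For $d,n\geq2$,
\[T_d(n)\geq \frac{d(n-2)}{2}+1.\]
\end{prop}

\begin{proof}
There are two adjacent vertices of $[n]^d$ which are both at distance at least $d(n-2)/2$ from every corner. Indeed, for even $n$ we can take them in $\{n/2,n/2+1\}^d$, and for odd $n$ we can take the centre and one of its neighbours. Let $A_0$ be perfect. By Lemma~\ref{lem:count}, one of these two vertices, say $v$, is not in $A_0$.

Every vertex other than a corner has degree greater than $d$. So, by Lemma~\ref{lem:count} again, every such vertex outside $A_0$ has a neighbour of larger infection time. Thus there is a path from $v$ to a corner along which $\tau$ is strictly increasing. Since $\tau(v)\geq1$, the result follows.
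\end{proof}

The following notion is the one that we carry through our recursion. For real numbers $s,t\geq0$, say that a grid $G$ is \emph{$(s,t)$-fast} if it has a corner $c$ and a perfect set such that
\begin{equation}
\label{eq:fast}
\tau(v)\leq s+\dist(v,c)\qquad\text{and}\qquad\tau(v)\leq t\qquad\text{for all }v\in V(G).
\end{equation}
By reflecting coordinates, we may then choose $c$ to be any corner we like. Of course, if $\prod_{i=1}^d[a_i]$ is $(s,t)$-fast, then $T(a_1,\dots,a_d)\leq t$.

\section{Building Blocks and Their Percolation Times}
\label{sec:blocks}

Our first aim is to find three-dimensional cubes for which \eqref{eq:fast} holds with $s=0$. We begin with a two-dimensional pattern, which is defined recursively in~\cite{BW} and~\cite{BBLN}. For our purposes, a closed form is more useful. Let $\nu(x)$ denote the exponent of the largest power of two that divides $x$.

\begin{lem}
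\label{lem:square}
Let $m=2^k$ with $k\geq1$ and let
\[D:=\{(x,y)\in[m-1]^2:\nu(x)=\nu(y)\}.\]
Then $|D|=(m^2-1)/3$. In the $3$-neighbour process in $[m-1]^2$ started from $D$, every vertex $(x,y)$ is infected by time $\max\{m-x,m-y\}-1$.
\end{lem}

\begin{proof}
For $0\leq j\leq k-1$, there are $2^{k-1-j}$ elements $x\in[m-1]$ with $\nu(x)=j$. Therefore $|D|=\sum_{j=0}^{k-1}4^{k-1-j}=(m^2-1)/3$.

We define a function $w$ on $[m-1]^2$ as follows; see Figure~\ref{fig:face}. On $D$, we set $w:=0$. Suppose that $j:=\nu(x)>\nu(y)$. Then $y$ lies strictly between two consecutive multiples of $2^j$. Exactly one of them, say $y^*$, is an odd multiple of $2^j$. Since $0$ and $m$ are even multiples of $2^j$, we have $y^*\in[m-1]$. We set
\[w(x,y):=w(y,x):=|y-y^*|.\]
As $m-x$ is a positive multiple of $2^j$, we have
\begin{equation}
\label{eq:w}
1\leq w(x,y)\leq 2^j-1\leq m-x-1.
\end{equation}
So, it suffices to show that $\tau\leq w$, which we do by induction on $w$. This is clear on $D$.

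By symmetry, consider $(x,y)$ with $\nu(x)>\nu(y)$. We will exhibit three neighbours on which $w$ is smaller. The first is obtained by moving $y$ one step towards $y^*$, which decreases $w$ by one. The other two are $(x-1,y)$ and $(x+1,y)$. These belong to $[m-1]^2$ and have odd first coordinate, because $x$ is even. If $y$ is odd, then they are in $D$. If $i:=\nu(y)\geq1$, then \eqref{eq:w}, with the roles of the coordinates exchanged, gives $w(x\pm1,y)\leq 2^i-1$. On the other hand, $w(x,y)=|y-y^*|$ is a positive multiple of $2^i$. This completes the induction.
\end{proof}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.6]
\foreach \row [count=\p] in {{0,1,0,3,0,1,0,7},{1,0,1,2,1,0,1,6},{0,1,0,1,0,1,0,5},{3,2,1,0,1,2,3,4},{0,1,0,1,0,1,0,3},{1,0,1,2,1,0,1,2},{0,1,0,3,0,1,0,1},{7,6,5,4,3,2,1,0}}{
  \foreach \val [count=\q] in \row {
    \ifnum\val=0
      \fill[gray] (\q,-\p) rectangle ++(1,1);
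    \else
      \node at (\q+0.5,-\p+0.5) {\val};
    \fi
  }
}
\draw (0.999,-8.001) grid (9.001,0.001);
\draw[ultra thick] (1,-7) rectangle (8,0);
\end{tikzpicture}
\end{center}
\caption{The face $[m]^2\times\{m\}$ in the proof of Proposition~\ref{prop:corner} for $m=8$, with $(m,m,m)$ at the bottom right. Grey cells are initially infected and the numbers bound the infection times. The bold square shows the set $D$ and the function $w$ of Lemma~\ref{lem:square}.}
\label{fig:face}
\end{figure}

Bar\'at and Wanless~\cite[Section~3]{BW} showed that three copies of $D$, placed on the faces around an infected corner, percolate in $[m]^3$. We now show that this infection moves away from the corner with no delay at all.

\begin{prop}
\label{prop:corner}
If $m=2^k$ with $k\geq0$, then $[m]^3$ is $(0,3(m-1))$-fast.
\end{prop}

\begin{proof}
The case $m=1$ is trivial, so let $m\geq2$. Let $A_0$ consist of $c:=(m,m,m)$ and the points $(x,y,m)$, $(x,m,y)$ and $(m,x,y)$ for $(x,y)\in D$. Then $|A_0|=1+3|D|=m^2$. We prove that $\tau(v)\leq\dist(v,c)$ for all $v$, by induction on $\dist(v,c)$. This holds for $v=c$.

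If exactly one coordinate of $v$ is equal to $m$, then the bound follows from Lemma~\ref{lem:square}. If no coordinate is equal to $m$, then $v+e_1$, $v+e_2$ and $v+e_3$ are all closer to $c$, and we are done by induction. By symmetry, the remaining case is $v=(x,m,m)$ with $x<m$. The neighbour $(x+1,m,m)$ is infected by time $m-x-1$ by induction. So are the neighbours $(x,m-1,m)$ and $(x,m,m-1)$, by Lemma~\ref{lem:square}. Hence $\tau(v)\leq m-x=\dist(v,c)$.
\end{proof}

Next, we construct a two-parameter family of perfect grids in four dimensions.

\begin{prop}
\label{prop:thin}
If $a_1$ and $a_2$ are positive even integers, then $T(a_1,a_2,2,2)\leq a_1+a_2$.
\end{prop}

\begin{proof}
For $z\in[2]^2$, let $H_z:=[a_1]\times[a_2]\times\{z\}$. We refer to a vertex of $H_z$ by its first two coordinates $(x,y)$, and call it \emph{even} or \emph{odd} according to the parity of $x+y$. Each vertex of $H_{12}$ or $H_{21}$ is adjacent to the corresponding vertices of both $H_{11}$ and $H_{22}$. Let $A_0$ consist of
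\begin{itemize}
\item all even vertices of $H_{12}$ and $H_{21}$,
\item the odd vertices of $H_{11}$ with $x=1$ or $y=1$, and
\item the odd vertices of $H_{22}$ with $x=a_1$ or $y=a_2$.
\end{itemize}
Then $|A_0|=a_1a_2+a_1+a_2$, which is a quarter of the number of lines.

Consider an odd vertex $(x,y)$ of $H_{12}$. All of its neighbours in $H_{12}$ are in $A_0$. Since $(1,1)$ is even, at most one of $(x-1,y)$ and $(x,y-1)$ falls outside the grid, and if one does, then the neighbour in $H_{11}$ is in $A_0$. Since $(a_1,a_2)$ is even, the same applies to $(x+1,y)$ and $(x,y+1)$, with $H_{22}$ in place of $H_{11}$. So, this vertex has four neighbours in $A_0$. Thus, all of $H_{12}$, and likewise all of $H_{21}$, is infected by time $1$.

From then on, a vertex of $H_{11}$ needs only two infected neighbours within $H_{11}$. We claim that the vertex $(x,y)$ of $H_{11}$ is infected by time $x+y$. If $x=1$ or $y=1$, then it is in $A_0$ or it has two neighbours in $A_0\cap H_{11}$; here we use that $a_1$ and $a_2$ are even. In either case it is infected by time $2$. If $x,y\geq2$, then the claim follows by induction from $(x-1,y)$ and $(x,y-1)$. Finally, the map $(x,y)\mapsto(a_1+1-x,a_2+1-y)$ takes $A_0\cap H_{11}$ to $A_0\cap H_{22}$, and so $H_{22}$ is also infected by time $a_1+a_2$.
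\end{proof}

Our last building block is the cyclic set, which will only serve to arrange other blocks. For this, we need it to percolate under the \emph{modified process} (see, e.g.,~\cite{Holroyd06}), in which a vertex becomes infected once it has an infected neighbour in each of the $d$ directions. The proof below is a condensed form of the argument in~\cite{PS}, from which we take both the choice of neighbours and the use of a sum of squares.

\begin{lem}
\label{lem:cyclic}
For $d,k\geq2$, there is a set $S\subseteq[k]^d$ which meets every line exactly once and percolates under the modified process within $(d+1)(k-1)^2$ steps.
\end{lem}

\begin{proof}
We work in $\{0,\dots,k-1\}^d$. Let $r(x)\in\{0,\dots,k-1\}$ be the residue of $\sum_ix_i$ modulo $k$, and let $S:=\{x:r(x)=0\}$. This set meets every line once. Define
\[\Phi(x):=(k-1)^2-r(x)(r(x)-1)+\sum_{i=1}^dx_i^2,\]
so that $1\leq\Phi(x)\leq(d+1)(k-1)^2$. We show, by induction on $\Phi(x)$, that $x$ is infected by time $\Phi(x)$.

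Suppose that $r:=r(x)\neq0$ and fix a direction $i$. Let $y:=x-e_i$ if $x_i\geq r$ and $y:=x+e_i$ if $x_i<r$. Since $1\leq r\leq k-1$, the point $y$ is in the grid. If $y\notin S$, then $r(y)$ is $r-1$ in the first case and $r+1$ in the second, and so
\[\Phi(y)-\Phi(x)=\begin{cases}2(r-x_i)-1&\text{if }x_i\geq r,\\ 2(x_i-r)+1&\text{if }x_i<r.\end{cases}\]
Both values are negative. Thus, $x$ has a neighbour in every direction which is infected by time $\Phi(x)-1$, as required.
\end{proof}

\section{Recursive Constructions}
\label{sec:recursion}

Throughout this section, we decompose a grid $G=\prod_{i=1}^d[a_i]$ as in~\cite[Lemma~6.1]{DNR}. For each $i\in[d]$, partition $[a_i]$ into $k$ consecutive intervals of positive lengths $a_{i,1},\dots,a_{i,k}$. For $x\in[k]^d$, the \emph{block} $G_x$ is the product, over $i\in[d]$, of the $x_i$th interval in direction $i$. It is a copy of $\prod_{i=1}^d[a_{i,x_i}]$.

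Suppose that $S\subseteq[k]^d$ meets every line of $[k]^d$ exactly once. Then every line of $G$ meets exactly one of the blocks $G_x$ with $x\in S$, and it does so in a line of that block. Hence,
\begin{equation}
\label{eq:lines}
L(G)=\sum_{x\in S}L(G_x).
\end{equation}
So, if we place a perfect set in each of these blocks and their union percolates, then the union is perfect. When $k=2$, we call $G_x$ \emph{even} or \emph{odd} according to the parity of the number of coordinates of $x$ that are equal to $2$, and we take $S$ to be the set of indices of the even blocks.

The main tool of the paper is the following lemma for the case $k=2$.

\begin{lem}
\label{lem:halving}
Let $d\geq2$ and $k=2$, and suppose that $b'\leq a_{i,j}\leq b$ for all $i$ and $j$. If every even block is $(s,t)$-fast, then $G$ is $(s',t')$-fast, where
\[s':=\max\{t,\ s+(d-1)b-b'\}\qquad\text{and}\qquad t':=s+1+d(b-1).\]
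\end{lem}

\begin{proof}
Each block contains exactly one vertex of $\prod_{i=1}^d\{a_{i,1},a_{i,1}+1\}$, which we call its \emph{inner corner}. The distance from a vertex $v$ to the inner corner of its own block is $\rho(v):=\sum_{i=1}^d\rho_i(v)$, where
\[\rho_i(v):=\begin{cases}a_{i,1}-v_i&\text{if }v_i\leq a_{i,1},\\ v_i-a_{i,1}-1&\text{otherwise}.\end{cases}\]
Note that $0\leq\rho_i(v)\leq b-1$. In each even block, infect a perfect set which satisfies \eqref{eq:fast} with respect to the inner corner. Then
\begin{equation}
\label{eq:even}
\tau(v)\leq\min\{t,\ s+\rho(v)\}\qquad\text{for all $v$ in even blocks.}
\end{equation}
We claim that
\begin{equation}
\label{eq:all}
\tau(v)\leq s+1+\rho(v)\qquad\text{for all }v\in V(G).
\end{equation}
It suffices to consider $v$ in an odd block, and we use induction on $\rho(v)$. Fix a direction $i$. If $\rho_i(v)>0$, then $v$ has a neighbour $u$ in direction $i$ which is in the same block and has $\rho(u)=\rho(v)-1$. If $\rho_i(v)=0$, then $v$ has a neighbour $u$ in direction $i$ which is in an even block and has $\rho(u)=\rho(v)$. We get $\tau(u)\leq s+\rho(v)$, by induction in the first case and by \eqref{eq:even} in the second. As there are $d$ directions, \eqref{eq:all} follows.

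In particular, the initial set percolates, so it is perfect by \eqref{eq:lines}, and every infection time is at most $t'$. It remains to show that $\tau(v)\leq s'+\dist(v,c)$, where $c:=(1,\dots,1)$. If $v$ is in the even block which contains $c$, then $\tau(v)\leq t\leq s'$ by \eqref{eq:even}. Otherwise, $v_i>a_{i,1}$ for some $i$, and for this index we have $\rho_i(v)-(v_i-1)=-a_{i,1}\leq-b'$. For each $j\neq i$, we have $\rho_j(v)-(v_j-1)\leq b-1$. So, by \eqref{eq:all},
\[\tau(v)-\dist(v,c)\leq s+1+(d-1)(b-1)-b'\leq s'.\qedhere\]
\end{proof}

The exact result in three dimensions needs only one application of this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $m:=n/2$ and divide $[n]^3$ into eight copies of $[m]^3$. By Proposition~\ref{prop:corner}, we can apply Lemma~\ref{lem:halving} with $s=0$ and $b=b'=m$. This gives $T_3(n)\leq1+3(m-1)=3n/2-2$, which matches Proposition~\ref{prop:lower}.
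\end{proof}

For a general side-length, the blocks obtained by halving are no longer cubes, and we need to know that they can be chosen to be perfect. We state the argument in all dimensions, although its hypothesis is only known to us for $d=3$.

\begin{prop}
\label{prop:reduction}
Let $d\geq3$. Suppose that there exists $N\geq1$ such that every $d$-dimensional grid $G$ with all side-lengths at least $N$ and with $L(G)\equiv0\bmod d$ is perfect. Then
\[T_d(n)\leq(d-1)n+d^2\log_2n+O(1).\]
\end{prop}

\begin{proof}
For a real number $y\geq N+d$, let $\mathcal{B}(y)$ be the set of all $d$-dimensional grids $G$ such that $L(G)\equiv0\bmod d$ and every side-length is within $d$ of $y$. Since $L([n]^d)=dn^{d-1}$, we have $[n]^d\in\mathcal{B}(n)$ for $n\geq N+d$.

First, we show that every $G=\prod_{i=1}^d[a_i]$ in $\mathcal{B}(2y)$ has a decomposition with $k=2$ such that all $a_{i,j}$ are within $d$ of $y$ and all even blocks are in $\mathcal{B}(y)$. Let $a_{i,2}$ be a multiple of $d$ nearest to $a_i/2$ and let $a_{i,1}:=a_i-a_{i,2}$. Both are within $d/2$ of $a_i/2$, which is within $d/2$ of $y$. The side-lengths of $G_{(1,\dots,1)}$ are congruent to those of $G$ modulo $d$, so its number of lines is divisible by $d$. Every other even block has two side-lengths divisible by $d$, so every product of $d-1$ of its side-lengths is divisible by $d$. This gives the desired decomposition.

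Now suppose that, for some $E\geq0$, every member of $\mathcal{B}(y)$ is
\[\bigl((d-2)y+E,\ (d-1)y+E\bigr)\text{-fast}.\]
Apply Lemma~\ref{lem:halving} to the above decomposition with $b=y+d$ and $b'=y-d$. Since $d-1\leq2(d-2)$, we find that every member of $\mathcal{B}(2y)$ is
\[\bigl((d-2)2y+E+d^2,\ (d-1)2y+E+d^2\bigr)\text{-fast}.\]

Finally, let $n\geq N+d$ and choose an integer $h\geq0$ so that $y_0:=n/2^h$ satisfies $N+d\leq y_0<2(N+d)$. Every member of $\mathcal{B}(y_0)$ is perfect by hypothesis and has at most $C:=(2N+3d)^d$ vertices, so it is $(C,C)$-fast. Starting with $E=C$ and applying the previous paragraph $h$ times, we get $T_d(n)\leq(d-1)n+C+hd^2$. As $h\leq\log_2n$, we are done.
\end{proof}

The input that we need in three dimensions is the following theorem. For subsequent work on thinner grids, see Dolphin and Dukes~\cite{DD}.

\begin{thm}[{Dukes, Noel and Romer~\cite[Theorem~6.3]{DNR}}]
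\label{thm:DNR}
If $a_1,a_2,a_3\geq5$ and $a_1a_2+a_1a_3+a_2a_3\equiv0\bmod3$, then $[a_1]\times[a_2]\times[a_3]$ is perfect.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The lower bound is Proposition~\ref{prop:lower}. By Theorem~\ref{thm:DNR}, Proposition~\ref{prop:reduction} applies with $d=3$ and $N=5$, and it gives the upper bound.
\end{proof}

For the remaining two theorems, we use a cruder estimate which is valid for every $k$. It is a timed version of~\cite[Lemma~6.1]{DNR}.

\begin{lem}
\label{lem:template}
Suppose that $S\subseteq[k]^d$ meets every line exactly once and percolates under the modified process within $q$ steps. Let $b_i:=\max_ja_{i,j}$ for $i\in[d]$. Then
\[T(a_1,\dots,a_d)\leq\max_{x\in S}T(a_{1,x_1},\dots,a_{d,x_d})+q\sum_{i=1}^db_i.\]
\end{lem}

\begin{proof}
Let $t_0$ be the maximum on the right side, which we may assume is finite, and let $t_j:=t_0+j\sum_{i=1}^db_i$. In each block $G_x$ with $x\in S$, infect a perfect set with percolation time at most $t_0$. By \eqref{eq:lines}, it suffices to prove that, if $x$ is infected by time $j$ in the modified process, then all of $G_x$ is infected by time $t_j$. This holds for $j=0$.

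Suppose that $x$ becomes infected at time $j\geq1$. Then it has a neighbour in each direction which was infected earlier. After reflecting coordinates, we may assume that these neighbours are $x-e_1,\dots,x-e_d$. By induction, their blocks are infected by time $t_{j-1}$. Let $c$ be the corner of $G_x$ at which all coordinates are smallest. For $v\in V(G_x)$ and $i\in[d]$, the vertex $v-e_i$ is either in $G_{x-e_i}$, or it is in $G_x$ and is closer to $c$ than $v$ is. By induction on $\dist(v,c)$, we get
\[\tau(v)\leq t_{j-1}+1+\dist(v,c)\leq t_{j-1}+1+\sum_{i=1}^d(b_i-1)\leq t_j.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $P\geq2$. We show by induction that $T_d(n)\leq d(d+1)(P-1)(n-1)$ for every $n\geq1$ with no prime factor larger than $P$. This holds for $n=1$, since $T_d(1)=0$. Otherwise, write $n=pm$ with $p$ prime and divide $[n]^d$ into $p^d$ copies of $[m]^d$. By Lemmas~\ref{lem:cyclic} and~\ref{lem:template},
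\begin{align*}
T_d(n)&\leq T_d(m)+d(d+1)(p-1)^2m\\
&\leq d(d+1)(P-1)\bigl((m-1)+(p-1)m\bigr)=d(d+1)(P-1)(n-1).
\end{align*}

For the second statement, we claim that $[m]^d$ is $((d-2)m,(d-1)m)$-fast whenever $m$ is a power of two. This is trivial for $m=1$. If it holds for $m$, then Lemma~\ref{lem:halving} with $b=b'=m$ shows that $[2m]^d$ is $(s',t')$-fast, where
\[s'=\max\{(d-1)m,\ 2(d-2)m\}=2(d-2)m\qquad\text{and}\qquad t'\leq2(d-1)m.\]
So, it holds for $2m$ as well.
\end{proof}

We now turn to four dimensions. We will apply Lemma~\ref{lem:template} with $k=2$ and the even blocks, for which $q=1$. First, we thicken the grids from Proposition~\ref{prop:thin}.

\begin{lem}
\label{lem:thick}
Let $b\geq2$ be a power of two and let $a_1,a_2\geq b$ be even. Then
\[T(a_1,a_2,b,b)\leq a_1+a_2+4b.\]
\end{lem}

\begin{proof}
We use induction on $b$, where the case $b=2$ follows from Proposition~\ref{prop:thin}. Let $b\geq4$. For $i\in\{1,2\}$, split $a_i$ into the parts $2\lfloor a_i/4\rfloor$ and $2\lceil a_i/4\rceil$. These are even and lie between $b/2$ and $a_i/2+1$. Split each of the other two sides in half. The induction hypothesis applies to every block, and Lemma~\ref{lem:template} gives
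\[T(a_1,a_2,b,b)\leq\left(\frac{a_1+a_2}{2}+2+2b\right)+\left(\frac{a_1+a_2}{2}+2+b\right)\leq a_1+a_2+4b.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The lower bound is Proposition~\ref{prop:lower}. We prove the upper bound by induction on $n$, where the case $n=2$ follows from Proposition~\ref{prop:thin}. For $n\geq4$, let $b$ be the power of two with $n/4<b\leq n/2$ and let $a:=n-b$. Then $a$ and $b$ are even and $b\leq a<3b$. Split every side of $[n]^4$ into intervals of lengths $a$ and $b$. Up to the order of the coordinates, each even block has side-lengths
\[(a,a,a,a),\qquad(a,a,b,b)\qquad\text{or}\qquad(b,b,b,b).\]
The value of $T$ is at most $12a$ for the first of these by induction, and at most $6a$ for the other two by Lemma~\ref{lem:thick}. So, by Lemma~\ref{lem:template},
\[T_4(n)\leq12a+4a\leq12a+12b=12n.\qedhere\]
\end{proof}

\section{Conclusion}
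\label{sec:concl}

Corollary~\ref{cor:answer} settles Question~\ref{ques:PS} in every dimension. However, for $d\geq4$, we have not determined the order of $T_d(n)$ for every $n$. In particular, our bound is still quadratic when $n$ is prime. We propose the following replacement for Question~\ref{ques:PS}.

\begin{conj}
\label{conj:linear}
For every $d\geq4$, we have $T_d(n)=\Theta(n)$.
\end{conj}

Dukes, Noel and Romer~\cite[Conjecture~7.1]{DNR} conjectured that every $d$-dimensional grid $G$ with sufficiently long sides has a percolating set of cardinality $\lceil L(G)/d\rceil$. By Proposition~\ref{prop:reduction}, their conjecture implies Conjecture~\ref{conj:linear}. Much less would suffice, since the proof of that proposition only applies its hypothesis to grids with all side-lengths between $N$ and $2N+3d$. Thus, in any given dimension, a suitable finite list of perfect grids would prove Conjecture~\ref{conj:linear}, no matter how slowly they percolate.

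In three dimensions, Theorems~\ref{thm:three} and~\ref{thm:exact} give
\[\frac32=\liminf_{n\to\infty}\frac{T_3(n)}{n}\leq\limsup_{n\to\infty}\frac{T_3(n)}{n}\leq2.\]
The proof of Theorem~\ref{thm:exact} does not carry over directly to other side-lengths. Indeed, the $3$-neighbour process in $[m-1]^2$ has a percolating set of cardinality $(m^2-1)/3$ only when $m$ is a power of two~\cite{DNR}.

\begin{prob}
Determine whether $T_3(n)/n$ converges as $n\to\infty$.
\end{prob}

Finally, Proposition~\ref{prop:lower} and Theorem~\ref{thm:general} place $\liminf_{n\to\infty}T_d(n)/n$ between $d/2$ and $d-1$. The lower value is correct for $d=2$ and, as we have seen, for $d=3$.

\begin{prob}
Determine $\liminf_{n\to\infty}T_d(n)/n$ for $d\geq4$.
\end{prob}

\end{document}
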